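\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\geone}{\mathfrak{ge1}}
\newcommand{\getwo}{\mathfrak{ge2}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pInd}{pInd}
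\DeclareMathOperator{\pRes}{pRes}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{displaytheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Generic parabolic induction via Clifford theory]{Generic parabolic induction on parahoric subgroups via Clifford theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov and Chan proved that parabolic induction is a $t$-exact monoidal equivalence between generic categories of conjugation-equivariant $\ell$-adic sheaves on truncated parahoric groups. We give a short proof. We factor the functor into steps, each of which is Clifford theory for a normal vector subgroup. After a Fourier--Deligne transform, the induction in each step is pushforward along a closed embedding. The argument also proves Lusztig's conjecture on generic character sheaves with no hypothesis on the Weyl group stabilizer, as Bezrukavnikov and Chan predicted.
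\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a reductive group, parabolic induction of a local system on the torus is an intersection cohomology complex because the Grothendieck--Springer map is proper and small. Both properties are lost for the quotients $G_r$, $r>0$, of a parahoric group by its Moy--Prasad subgroups. Lusztig \cite{Lus06} conjectured that the conclusion survives for generic local systems. Bezrukavnikov and Chan \cite{BC} derived this from an equivalence of categories, which is the main theorem of their paper and the basis of their construction of positive-depth character sheaves.

This paper gives a shorter proof of that equivalence in its full generality. Section \ref{subsec:intro main} states the theorem and outlines the argument, Section \ref{subsec:intro Lusztig} returns to Lusztig's conjecture, and Section \ref{subsec:intro earlier} describes where the ingredients come from.

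\subsection{Generic parabolic induction}\label{subsec:intro main}

Let $G$ be a split connected reductive group over the maximal unramified extension of a non-archimedean local field, and let $P=LU$ be a parabolic subgroup. The last steps of the Moy--Prasad filtrations of $L_r$ and $G_r$ are vector groups $\mfl$ and $\mfg$. An $(L,G)$-generic element $X\in\mfl^*$ determines full subcategories $D^\psi_{L_r}(L_r)$ and $D^\psi_{G_r}(G_r)$ of the conjugation-equivariant derived categories. They consist of the objects whose Fourier transforms along $\mfl$ and $\mfg$ are supported on $X$ and on its coadjoint orbit, respectively.

\begin{displaytheorem}[Bezrukavnikov--Chan; Theorem \ref{thm:main}]\label{thm:intro main}
The functors $\pInd_{P_r!}^{G_r}$ and $\pInd_{P_r*}^{G_r}$ restrict to isomorphic $t$-exact monoidal equivalences $D^\psi_{L_r}(L_r)\to D^\psi_{G_r}(G_r)$. The inverse is parabolic restriction followed by projection to $D^\psi_{L_r}(L_r)$, in either the $!$-form or the $*$-form.
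\end{displaytheorem}

Our model is Clifford's theorem for a finite group $K$ with a normal abelian subgroup $A$. If a subgroup $H$ contains the stabilizer of a character $\xi$ of $A$, then induction from $H$ to $K$ is an equivalence on representations lying over $\xi$. When $K$ is algebraic and $A$ is a vector group, there is a direct sheaf-theoretic analogue (Proposition \ref{prop:clifford}). Fourier transform along $A$ embeds $D_K(K)$, fully faithfully and $t$-exactly, into equivariant sheaves on
\[
\{(\zeta,g)\in A^*\times K : g\zeta=\zeta\}.
\]
Over the orbit of $\xi$, this variety modulo $K$ agrees with the corresponding variety for $H$ modulo $H$. The equivalence, its $t$-exactness, and the agreement of $!$ with $*$ all follow from this one observation.

The passage from $L_r$ to $G_r$ is a composition of steps of this kind. Move the point of the building slightly in the direction of $P$, let $J^s\subset G_r$ be the Moy--Prasad filtration at the new point, and put
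\[
K_s=P_rJ^s/(U_r\cap J^{(r-s)+}).
\]
Then $K_r=L_r$. As $s$ decreases, the group acquires root subgroups of $U$ in depth $r-s$ together with the opposite root subgroups in depth $s$. Genericity says that the commutator puts these in duality, and this is the hypothesis of Clifford's theorem (Lemma \ref{lem:inner}). One more step, with $A=\mfg$, reaches $G_r$.

\subsection{Lusztig's conjecture}\label{subsec:intro Lusztig}

Genericity consists of a condition $\geone$ on coroots and a condition $\getwo$ on the Weyl group (Definition \ref{def:generic}). Lusztig's conjecture assumes only the first, while its proof in \cite{BC} uses both. The difference matters only for small primes, and that case is left as a prediction in \cite[Remark 7.5]{BC}. Our proof of $t$-exactness does not use $\getwo$, which allows us to settle it.

\begin{displaytheorem}[Theorem \ref{thm:IC}]\label{thm:intro IC}
Let $B$ be a Borel subgroup containing the split maximal torus $T$. If a rank one multiplicative local system $\cE$ on $T_r$ satisfies $\geone$, then $\pInd_{B_r!}^{G_r}(\cE[\dim T_r])$ is the intersection cohomology complex of a local system on a dense open subset of $G_r$.
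\end{displaytheorem}

\subsection{Relation to earlier work}\label{subsec:intro earlier}

The proof of Theorem \ref{thm:intro main} in \cite[Sections 4--5]{BC} computes the induction of the generic idempotent, establishes a Mackey formula and a support theorem for the Harish-Chandra transform, and obtains $t$-exactness from Artin vanishing and hyperbolic localization. Ivanov, Nie and Yu \cite{INY} follow the strategy of \cite{BC} for a variant in which $P_r$ is replaced by a half-depth subgroup. Our proof needs none of these steps and uses no result of either paper. Beyond the six-functor formalism, its sheaf-theoretic input is the list of standard properties of the Fourier--Deligne transform in Section \ref{subsec:FT}. That transform is already needed to define the generic categories.

The closest precedent for Proposition \ref{prop:clifford} is the geometric Mackey theory of Boyarchenko and Drinfeld for unipotent groups \cite{Boy,BD}; see \cite{Des} for solvable groups. In particular, the argument for compatibility with convolution is theirs. Lusztig \cite{Lus17} used the Fourier--Deligne transform, together with induction from a half-depth subgroup, to prove his conjecture in small depth; see also \cite{Chen}. The two root computations below are classical. Lemma \ref{lem:outer} is a form of the analysis of centralizers in \cite{St} and \cite[Section 8]{Yu}, and the pairing in Lemma \ref{lem:inner} is the one behind the Heisenberg groups of \cite{Yu}. Perturbing the point of the building is a device from the theory of types \cite{KY}, and trading a root subgroup for its dual is known in automorphic forms as root exchange \cite{GRS}. What we add is the factorization through the groups $K_s$, together with a form of Clifford theory that gives every assertion of the theorem at each step.

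\section{Notation}\label{sec:notation}

We keep the setting of \cite{BC}. Fix a non-archimedean local field $F$, of any characteristic, with uniformizer $\varpi$, and let $k$ be the residue field of $F^{\mathrm{ur}}$. Our data are a connected reductive group $G$ over $F^{\mathrm{ur}}$, a split maximal torus $T$, a point $\x$ of its apartment, an integer $r>0$, and a parabolic subgroup $P=LU$ with $L\supset T$. Let $V$ be the unipotent radical of the opposite parabolic. The roots split as $\Phi=\Phi_U\sqcup\Phi_L\sqcup\Phi_V$, and we choose $\lambda\in X_*(T)$ which is positive, zero, and negative on these three sets, respectively. The Weyl groups of $G$ and $L$ are $W$ and $W_L$.

Put $G_r=G_{\x,0}/G_{\x,r+}$ and $G_0=G_{\x,0}/G_{\x,0+}$. The subgroups $P_r$, $L_r$, $P_0$, etc.\ are the images of the intersections of $P$, $L$, etc.\ with $G_{\x,0}$. Let $\mfg=G_{\x,r}/G_{\x,r+}$, with its subspaces $\mfp,\mfl,\mfu,\mft$. The action of $G_r$ on $\mfg$ factors through the connected reductive group $G_0$, and division by $\varpi^r$ identifies $\mfg$ with $\Lie G_0$. For $\alpha\in\Phi$, let $h_\alpha=\alpha^\vee\otimes1\in X_*(T)\otimes k=\mft$.

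Fix Chevalley root vectors with $[E_\alpha,E_{-\alpha}]=d\alpha^\vee(1)$. For an affine root $a=\alpha+j$, put $E_a=\varpi^jE_\alpha$. We use the following standard facts, valid at any point $\y$ of the apartment \cite{MP}, \cite[Chapter 13]{KP}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $[G_{\y,s},G_{\y,t}]\subset G_{\y,s+t}$ for $s,t\geq0$.
\item\label{M2} For $s>0$ there is a $G_{\y,0}$-equivariant isomorphism
\[
G_{\y,s}/G_{\y,s+}\cong\Lie(G)_{\y,s}/\Lie(G)_{\y,s+},
\]
compatible with $U$, $L$ and $V$. This vector space is the sum of the lines $kE_a$ with $a(\y)=s$ and, if $s$ is an integer, a copy of $X_*(T)\otimes k$. In positive depths, the commutator induces the Lie bracket on these quotients.
\end{enumerate}
As $G$ is split, the last assertion is Chevalley's commutator formula together with a matrix computation in $\mathrm{SL}_2$ for opposite roots.

All varieties and linear algebraic groups are over $k$ and are taken up to perfection, which does not affect \'etale sheaves \cite[Appendix A]{Zhu}. Words such as ``smooth'' are understood accordingly. In particular, a bijective equivariant map of homogeneous spaces is an isomorphism.

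For a $K$-variety $Y$, let $D_K(Y)=D^b_c([Y/K],\overline{\mathbb Q}_\ell)$. A group always acts on itself by conjugation. The perverse $t$-structure and Verdier duality $\DD$ are normalized to agree with those of the underlying complex on $Y$. Thus, for $H\subset K$ and an $H$-variety $Y$, the equivalence $D_H(Y)=D_K(K\times^HY)$ is $t$-exact after the shift $[\dim K/H]$. If a connected unipotent normal subgroup $N\subset K$ acts trivially on $Y$, then $D_{K/N}(Y)=D_K(Y)$. If $f$ is an equivariant bundle of affine spaces of dimension $c$, then $f_!f^*[2c]\cong\mathrm{id}$, and $f^*[c]$ is fully faithful, is $t$-exact, and commutes with $\DD$. We omit Tate twists, and write $\delta_Z$ for the constant sheaf on a closed subset $Z$.

\subsection{Brief glossary}\mbox{}

\noindent
\begin{tabular}{ll}
$\Ind_{H/N!}^K$, $\Ind_{H/N*}^K$ & induction from a subquotient of $K$\\
$\sS_K$ & Fourier transform along a normal vector subgroup $A\subset K$\\
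$e_Z$, $D_K^Z(K)$ & idempotent and subcategory attached to $Z\subset A^*$\\
$X$, $\Omega$ & the generic element and its coadjoint orbit\\
$K_s$, $K_{s+}$ & subquotients leading from $L_r$ to $G_r$
\end{tabular}

\section{Definitions}

\subsection{Convolution and Fourier transform}\label{subsec:FT}

For a group $K$ with multiplication $\mu$, put $M\star_!M'=\mu_!(M\boxtimes M')$ and $M\star_*M'=\mu_*(M\boxtimes M')$. Verdier duality exchanges the two products, and on $D_K(K)$ both are commutative up to natural isomorphism. Unless stated otherwise, ``monoidal'' refers to $\star_!$.

Fix a nontrivial Artin--Schreier local system $\cL$ on $\mathbb G_a$; it has $R\Gamma_c(\mathbb G_a,\cL)=0$. Let $A$ be a $d$-dimensional representation of $K$ and let $Y$ be a $K$-variety. Write $\pr,\pr'$ for the projections from $A\times A^*\times Y$ to $A\times Y$ and $A^*\times Y$, and $\kappa$ for the pairing. The Fourier--Deligne transform is
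\[
\FT\from D_K(A\times Y)\to D_K(A^*\times Y),\qquad \FT(M)=\pr'_!(\pr^*M\otimes\kappa^*\cL)[d].
\]
It has the following properties \cite[Sections 1.2.2, 1.3.1, 1.3.2]{Lau}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\FT$ is a $t$-exact equivalence, and $\FT\circ\FT\cong(-1)^*$.
\item\label{F2} Replacing $\pr'_!$ by $\pr'_*$ does not change $\FT$. Hence $\DD\FT\cong(-1)^*\FT\DD$, and by base change $\FT$ commutes with $q^*$, $q_!$ and $q_*$ for a representable morphism $q$ into the base $[Y/K]$.
\item\label{F3} For $E\in D_K(A)$, convolution along $A$ satisfies $\FT(E\star_!M)\cong\FT(E)\otimes\FT(M)[-d]$.
\item\label{F4} If $i\from A'\hookrightarrow A$ is a subrepresentation of dimension $d'$ with transpose $\tau$, then $\FT(\tau^*E)[d]\cong i_*\FT(E)[d']$ for $E\in D_K(A'^*)$.
\end{enumerate}
Laumon works over a base scheme. The statements carry over to $[Y/K]$, because the morphisms involved are built from equivariant maps, and invertibility and perversity are tested on underlying complexes.

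\subsection{Parabolic induction and parabolic restriction}\label{subsec:pInd}

Consider $L_r\xleftarrow{p}P_r\xrightarrow{i}G_r$, and identify $D_{L_r}(L_r)=D_{P_r}(L_r)$. Let $\Av_!$ and $\Av_*$ be the left and right adjoints of $\For\from D_{G_r}(G_r)\to D_{P_r}(G_r)$. Dropping $P_r$ and $G_r$ from the notation, the functors of \cite[Definition 3.4]{BC} are
\begin{align*}
\pInd_!&=\Av_!i_!p^*, & \pRes_!&=p_!i^*\For,\\
\pInd_*&=\Av_*i_*p^!, & \pRes_*&=p_*i^!\For.
\end{align*}
By construction, $(\pRes_!,\pInd_*)$ and $(\pInd_!,\pRes_*)$ are adjoint pairs, and $\DD\pInd_!\cong\pInd_*\DD$.

\begin{definition}[induction from a subquotient]
A \emph{balanced subquotient} $H/N$ of $K$ consists of a closed subgroup $H\subset K$ and a connected unipotent normal subgroup $N\subset H$ with $\dim N=\dim K/H$. Write $c$ for this dimension and $\bar H=H/N$. Using the maps $[\bar H/\bar H]\xleftarrow{\rho}[H/H]\xrightarrow{q}[K/K]$, set
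\[
\Ind_{\bar H!}^K=q_!\rho^*[2c],\qquad \Ind_{\bar H*}^K=q_*\rho^*[2c].
\]
\end{definition}

Concretely, $q$ is the quotient by $K$ of the projection
\begin{equation}\label{eq:tilde K}
\widetilde K=K\times^HH=\{(g,z)\in K\times K/H: gz=z\}\longrightarrow K.
\end{equation}
The involution $a\mapsto r-a$ of the affine roots shows that $U_r$ and $V_r$ have the same dimension $n$. So $L_r=P_r/U_r$ is a balanced subquotient of $G_r$. The maps $p$ and $[G_r/P_r]\to[G_r/G_r]$ are smooth of relative dimension $n$, so $p^!=p^*[2n]$, and $\Av_!$ is the $!$-pushforward shifted by $[2n]$. Therefore
\begin{equation}\label{eq:pInd is Ind}
\pInd_!=\Ind_{L_r!}^{G_r},\qquad \pInd_*=\Ind_{L_r*}^{G_r}.
\end{equation}

\begin{lemma}[transitivity]\label{lem:transitive}
Let $K'$ be a balanced subquotient of $K$, and $K''$ a balanced subquotient of $K'$. Then $K''$ is a balanced subquotient of $K$, and $\Ind_{K''!}^K\cong\Ind_{K'!}^K\Ind_{K''!}^{K'}$. The same holds for $*$.
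\end{lemma}

\begin{proof}
Write $K'=H/N$ and $K''=H'/N'$, and let $H''\subset H$ be the preimage of $H'$. Codimensions add, and so do dimensions of kernels. Since $H/H''=K'/H'$, the description \eqref{eq:tilde K} shows that $[H''/H'']$ is the fiber product of $[H/H]$ and $[H'/H']$ over $[K'/K']$. Apply proper base change for $!$ and smooth base change for $*$.
\end{proof}

\section{Generic idempotents}

\subsection{Idempotents attached to a normal vector subgroup}

A \emph{normal vector subgroup} of $K$ is a closed normal subgroup $A$ with a vector space structure for which $K$ acts linearly. Fix one, of dimension $d$. Let $m\from A\times K\to K$ be the map $(a,g)\mapsto a^{-1}g$, and define
\[
\sS_K=\FT\circ\, m^*[d]\from D_K(K)\to D_K(A^*\times K).
\]
For a closed subset $Z\subset A^*$, let $e_Z=\FT(\delta_Z)[d]$, extended by zero from $A$ to $K$. If $Z$ is $K$-stable, then $e_Z\in D_K(K)$, and we let $D_K^Z(K)$ be the full subcategory of objects $M$ such that $\sS_K(M)$ is supported on $Z\times K$.

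\begin{lemma}\label{lem:S}
Let $M\in D_K(K)$ and let $Z\subset A^*$ be closed and $K$-stable.
\begin{enumerate}[label=(\alph*)]
\item $\sS_K$ is fully faithful and $t$-exact, and $\DD\sS_K\cong(-1)^*\sS_K\DD$.
\item $\sS_K(e_Z\star_!M)\cong\delta_{Z\times K}\otimes\sS_K(M)$, naturally in $M$.
\item The stalk of $\sS_K(M)$ at $(\zeta,g)$ vanishes unless $g\zeta=\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to an equivariant automorphism of $A\times K$, the map $m$ is the projection to $K$. So (a) follows from \ref{F1} and \ref{F2}. By base change, $m^*(e_Z\star_!M)\cong e_{-Z}\star_!m^*M$. Since $\FT(e_{-Z})\cong\delta_Z[d]$, part (b) follows from \ref{F3}.

Up to shift, the stalk in (c) is $R\Gamma_c(A,M_g\otimes\zeta^*\cL)$, where $M_g$ is the pullback of $M$ under $a\mapsto a^{-1}g$. In the coordinate $a$, conjugation by $b\in A$ is translation by $(g-1)b$. If $g\zeta\neq\zeta$, choose $b$ with $\zeta((g-1)b)=1$. Then $A=k(g-1)b\oplus\ker\zeta$. Equivariance under conjugation by the line $kb$ shows that $M_g$ is pulled back from $\ker\zeta$. By the K\"unneth formula, the stalk has the tensor factor $R\Gamma_c(\mathbb G_a,\cL)=0$.
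\end{proof}

\begin{corollary}\label{cor:idempotent}
Let $Z\subset A^*$ be closed and $K$-stable, and put $e_Z^*=\DD e_{-Z}$.
\begin{enumerate}[label=(\alph*)]
\item $D_K^Z(K)=e_Z\star_!D_K(K)$. This category is monoidal with unit $e_Z$, and $e_Z\star_!(-)$ is left adjoint to its inclusion in $D_K(K)$.
\item $\DD$ exchanges $D_K^Z(K)$ and $D_K^{-Z}(K)$. Hence $D_K^Z(K)=e_Z^*\star_*D_K(K)$ is also monoidal for $\star_*$, with unit $e_Z^*$, and $e_Z^*\star_*(-)$ is right adjoint to the inclusion.
\item $D_K^Z(K)$ is closed under perverse truncations and under subquotients of perverse sheaves.
\item If $A'\subset A$ is a $K$-stable subspace and $Z$ is the preimage of a closed subset $Z'\subset A'^*$, then $e_Z\cong e_{Z'}$ and $D_K^Z(K)=D_K^{Z'}(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Under the fully faithful functor $\sS_K$, convolution with $e_Z$ becomes $*$-restriction to the closed subset $Z\times K$. This gives (a). Parts (b) and (c) follow from Lemma \ref{lem:S}(a), and (d) follows from \ref{F4}.
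\end{proof}

\subsection{Generic elements}

\begin{definition}[{\cite[Section 8]{Yu}, \cite[Definition 4.1]{BC}}]\label{def:generic}
An $L_0$-fixed element $X\in\mfl^*$ is \emph{$(L,G)$-generic} if it satisfies:
\begin{enumerate}
\item[$\geone$] $X(h_\alpha)\neq0$ for every $\alpha\in\Phi\smallsetminus\Phi_L$;
\item[$\getwo$] the stabilizer of $X|_\mft$ in $W$ is $W_L$.
\end{enumerate}
\end{definition}

From now on, $X\in\mfl^*$ is an $L_0$-fixed element satisfying $\geone$. We assume $\getwo$ only when we say so. Extend $X$ to $\mfg$ by zero on the root spaces outside $\mfl$. Being fixed by $T_0$, it then vanishes on every root space.

\begin{lemma}\label{lem:outer}
The affine space $Z_X=\{\zeta\in\mfg^*:\zeta|_\mfp=X|_\mfp\}$ is $P_0$-stable. The action map $\nu\from G_0\times^{P_0}Z_X\to\mfg^*$ is finite, with image the orbit $\Omega=G_0X$. If $\getwo$ holds, then $\nu$ is injective.
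\end{lemma}

\begin{proof}
The first claim holds because $P_0$ acts on $\mfp/\mfu=\mfl$ through $L_0$. Let $x_\beta$ be the root homomorphisms of $G_0$, with root vectors $Y_\beta$ such that $[Y_\beta,Y_{-\beta}]=h_\beta$. Given $1\neq u=\prod x_\beta(c_\beta)\in U_0$, choose $\alpha$ with $c_\alpha\neq0$ and $\langle\alpha,\lambda\rangle$ minimal. By minimality, the $\mft$-component of $\Ad(u)Y_{-\alpha}$ is $c_\alpha h_\alpha$. Thus $X(\Ad(u)Y_{-\alpha})\neq0=X(Y_{-\alpha})$, and $u$ does not fix $X$.

The orbit $U_0X\subset Z_X$ therefore has dimension $\dim U_0=\dim Z_X$. Orbits of unipotent groups on affine varieties are closed, so $Z_X=U_0X=P_0/L_0$. It follows that $\nu$ is the orbit map $G_0/L_0\to\mfg^*$. It is proper because $G_0/P_0$ is complete, and hence finite because $G_0/L_0$ is affine.

Now assume $\getwo$, and let $g\in G_0$ fix $X$. Write $g=b\dot wb'$, where $\dot w$ normalizes $T_0$ and $b,b'$ lie in a Borel subgroup between $T_0$ and $P_0$. Since $X$ vanishes on root spaces, $b'X$ and $b^{-1}X$ both agree with $X$ on $\mft$. The equation $\dot wb'X=b^{-1}X$ then shows that $w$ fixes $X|_\mft$, so $w\in W_L$. Hence $\dot w$ lies in the centralizer $L_0$ of $\lambda$. So $g\in P_0$, and the stabilizer of $X$ in $P_0$ is $L_0$.
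\end{proof}

In particular, $\Omega$ is closed.

\begin{definition}[generic subcategories]
Using the normal vector subgroups $\mfl\subset L_r$ and $\mfg\subset G_r$, set
\[
D^\psi_{L_r}(L_r)=D^X_{L_r}(L_r),\qquad D^\psi_{G_r}(G_r)=D^\Omega_{G_r}(G_r).
\]
\end{definition}

\begin{remark}
In \cite{BC}, our $X$, $e_X$ and $e_\Omega$ are called $X_\psi$, $\cL_{\psi,r}$ and $\cF_{\psi,r}$. By Corollary \ref{cor:idempotent}(a), the categories above are those of \cite[Definition 4.6]{BC}. For smooth connected $Z$, property \ref{F2} gives $e_Z^*\cong e_Z[-2\codim Z]$. The notation of \cite{BC} does not distinguish $e_X^*$ from $e_X$. We keep the shift, which is needed for the $*$-form of the inverse functor already when $L=G$.
\end{remark}

\section{Generic parabolic induction}

We prove Clifford's theorem for sheaves in Section \ref{subsec:clifford}, construct the groups to which it applies in Section \ref{subsec:chain}, and combine the two in Section \ref{subsec:main}.

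\subsection{Clifford theory}\label{subsec:clifford}

Throughout this subsection we are given closed subgroups
\[
N\subset A\subset H\subset K,
\]
where $A$ is a normal vector subgroup of $K$ and $N$ is an $H$-stable subspace of dimension $c=\dim K/H$. Put $\bar H=H/N$. We are also given a closed $H$-stable subset $Z\subset(A/N)^*\subset A^*$.

\begin{lemma}[inflation]\label{lem:inflation}
The functor $\rho^*[2c]$ is a monoidal equivalence $D^Z_{\bar H}(\bar H)\to D_H^Z(H)$, and $\rho^*[c]$ is $t$-exact.
\end{lemma}

\begin{proof}
Since $D_{\bar H}(\bar H)=D_H(\bar H)$, the functor $\rho^*$ is pullback along the $N$-torsor $f\from H\to\bar H$. So $\rho^*[c]$ is $t$-exact and fully faithful. Let $\bar e_Z$ be the idempotent on $\bar H$ attached to $Z$. Every element of $Z$ factors through $A/N$, so $e_Z\cong f^*\bar e_Z[2c]$. Base change and the projection formula give
\[
e_Z\star_!M\cong f^*(\bar e_Z\star_!f_!M)[2c]\qquad\text{for }M\in D_H(H).
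\]
As $f_!f^*[2c]\cong\mathrm{id}$, this shows that $f^*[2c]$ maps $D^Z_{\bar H}(\bar H)$ onto $D_H^Z(H)$, with inverse $f_!$. The functor $f_!$ is monoidal because $f$ is a homomorphism.
\end{proof}

\begin{proposition}\label{prop:clifford}
Suppose that the action map $\nu\from K\times^HZ\to A^*$ is finite, so that its image $KZ$ is closed.
\begin{enumerate}[label=(\alph*)]
\item $\Ind_{\bar H!}^K$ and $\Ind_{\bar H*}^K$ restrict to isomorphic $t$-exact functors $D^Z_{\bar H}(\bar H)\to D_K^{KZ}(K)$.
\item If $\nu$ is injective, this functor is a monoidal equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Ind_{\bar H!}^K=q_![c]\circ\rho^*[c]=q_!\circ\rho^*[2c]$, and likewise for $*$. By Lemma \ref{lem:inflation}, it suffices to prove (a) for $q_![c]$ and $q_*[c]$, and (b) for $q_!$, as functors on $D_H^Z(H)$.

Let $\hat q\from[(A^*\times H)/H]\to[(A^*\times K)/K]$ be the base change of $q$. Since $m^{-1}(H)=A\times H$, base change and \ref{F2} give
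\begin{equation}\label{eq:commute}
\sS_Kq_!\cong\hat q_!\sS_H,\qquad \sS_Kq_*\cong\hat q_*\sS_H,\qquad \sS_Hq^*\cong\hat q^*\sS_K.
\end{equation}
For $M\in D_H^Z(H)$, the complex $\sS_H(M)$ lives on the closed substack $[(Z\times H)/H]$. On this substack, $\hat q$ is the quotient by $K$ of
\[
\iota\from K\times^H(Z\times H)\hookrightarrow K\times^H(Z\times K)\cong(K\times^HZ)\times K\xrightarrow{\nu\times\mathrm{id}}A^*\times K.
\]
This map is finite, so \eqref{eq:commute} yields
\begin{equation}\label{eq:key}
\sS_K(q_!M)\cong\iota_*\sS_H(M)\cong\sS_K(q_*M).
\end{equation}
These complexes are supported on $KZ\times K$. The functors $\sS_H$ and $\sS_K$ are fully faithful and $t$-exact, and $\iota_*[c]\from D_H(Z\times H)\to D_K(A^*\times K)$ is $t$-exact. This proves (a).

Now suppose that $\nu$ is injective. Then $\iota$ is finite and injective, so $\iota_*$ is an equivalence onto the complexes supported on its image. By \eqref{eq:key}, $q_!$ is fully faithful on $D_H^Z(H)$.

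\emph{Essential surjectivity.} If $\zeta\in Z$ and $g\zeta=\zeta$, then $\nu(g,\zeta)=\nu(1,\zeta)$, and so $g\in H$. By equivariance, the image of $\iota$ contains every pair $(\zeta,g)$ with $\zeta\in KZ$ and $g\zeta=\zeta$. Let $M'\in D_K^{KZ}(K)$. By Lemma \ref{lem:S}(c), $\sS_K(M')$ is supported on that image. Put $M=e_Z\star_!q^*M'\in D_H^Z(H)$. Then Lemma \ref{lem:S}(b), \eqref{eq:commute} and \eqref{eq:key} give
\[
\sS_K(q_!M)\cong\iota_*\iota^*\sS_K(M')\cong\sS_K(M').
\]
Hence $q_!M\cong M'$.

\emph{Monoidality.} Let $M_1,M_2\in D_H^Z(H)$, and let $\widetilde M_1,\widetilde M_2$ be the corresponding $K$-equivariant complexes on the variety $\widetilde K$ of \eqref{eq:tilde K}. Then $q_!M_1\star_!q_!M_2$ is the $!$-pushforward of $\widetilde M_1\boxtimes\widetilde M_2$ along
\[
\widetilde K\times\widetilde K\to K,\qquad ((g_1,z_1),(g_2,z_2))\mapsto g_1g_2.
\]
Restriction to the closed subset $\{z_1=z_2\}=K\times^H(H\times H)$ defines a natural morphism
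\begin{equation}\label{eq:monoidal}
q_!M_1\star_!q_!M_2\to q_!(M_1\star_!M_2).
\end{equation}
It respects associativity, since for three factors both composites are restriction to $\{z_1=z_2=z_3\}$.

To see that \eqref{eq:monoidal} is invertible, we show that the open complement contributes zero. Pushing forward first to $K\times(K/H)^2$, we may fix cosets $z_1=\gamma_1H\neq z_2=\gamma_2H$. Their contribution is the convolution on $K$ of the conjugates ${}^{\gamma_1}M_1$ and ${}^{\gamma_2}M_2$, extended by zero. Since $M_1\cong M_1\star_!e_Z$ and $M_2\cong e_Z\star_!M_2$, this is
\[
{}^{\gamma_1}M_1\star_!e_{\gamma_1Z}\star_!e_{\gamma_2Z}\star_!{}^{\gamma_2}M_2.
\]
Injectivity of $\nu$ makes $\gamma_1Z$ and $\gamma_2Z$ disjoint, so $e_{\gamma_1Z}\star_!e_{\gamma_2Z}=0$ by \ref{F1} and \ref{F3}. Thus \eqref{eq:monoidal} is an isomorphism. Finally, an equivalence compatible with products carries a unit to a unit.
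\end{proof}

\subsection{A chain of subquotients}\label{subsec:chain}

Let $\y=\x+\epsilon\lambda$, with $\epsilon>0$ so small that every affine root which is nonzero at $\x$ has the same sign at $\y$. Since $r$ is an integer, the same applies to $a-r$ for each affine root $a$. Hence $G_{\x,r+}\subset G_{\y,r+}$ and $G_{\y,0}\subset G_{\x,0}$. For $0\leq s\leq r$, define subgroups of $G_r$ by
\[
J^s=G_{\y,s}/G_{\x,r+},\qquad U^s=U_r\cap J^s,\qquad V^s=V_r\cap J^s,
\]
and similarly with $s+$ in place of $s$. An affine root which vanishes at $\x$ is positive, zero, or negative at $\y$ according as its gradient lies in $\Phi_U$, $\Phi_L$, or $\Phi_V$. So $J^0$ and $J^{0+}$ are the preimages in $G_r$ of $P_0$ and $U_0$, and
\[
J^r=\mfp,\qquad J^{r+}=U^r=\mfu,\qquad U^{0+}=U_r.
\]
Set
\[
K_s=P_rJ^s/U^{(r-s)+}\quad(0<s\leq r),\qquad K_{s+}=P_rJ^{s+}/U^{r-s}\quad(0\leq s<r).
\]
These are groups. Indeed, $P_r\subset J^0$ normalizes every $J^t$ and $U^t$, and by \ref{M1} the commutators $[J^s,U^{(r-s)+}]$ and $[J^{s+},U^{r-s}]$ lie in $\mfu$, which is contained in both denominators. In each of these groups, the image of $\mfp$ is a normal vector subgroup isomorphic to $\mfl$, and $X\in\mfl^*$ is fixed. So the categories $D^X_{K_s}(K_s)$ and $D^X_{K_{s+}}(K_{s+})$ are defined.

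Choose $0=s_0<s_1<\dots<s_l=r$ so that this set contains all jumps of $J^\bullet$ and is stable under $s\mapsto r-s$. Then, as subquotients of $G_r$,
\begin{equation}\label{eq:chain}
K_{0+}=J^0/\mfu,\qquad K_{s_{j-1}+}=K_{s_j}\quad(1\leq j\leq l),\qquad K_r=P_r/U_r=L_r.
\end{equation}

\begin{lemma}\label{lem:inner}
Let $0<s<r$. In $K=K_s$, let $N\subset A\subset H$ be the images of $U^{r-s}\subset\mfp U^{r-s}\subset P_rJ^{s+}$, so that $H/N=K_{s+}$. Then $A=\mfl\oplus N$ is a normal vector subgroup of $K$. The element $\xi=(X,0)\in A^*$ is fixed by $H$, and its orbit map is an isomorphism
\[
K/H\xrightarrow{\ \sim\ }\{X\}\times N^*.
\]
In particular, $\dim K/H=\dim N$.
\end{lemma}

\begin{proof}
By \ref{M1}, the groups $J^{s+}$ and $U_r=U^{0+}$ act trivially on $A$. In particular, $A$ is the direct product of $\mfl$ and $N=U^{r-s}/U^{(r-s)+}$. By \ref{M2}, these are vector spaces on which $L_r$ acts linearly. So $H$ acts linearly on $A$, preserves both summands, and fixes $\xi$.

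Also by \ref{M2}, we have $K=V^sH$, and $v\in V^s$ acts on $A$ by the linear map
\[
(Y,u)\mapsto(Y+[\bar v,u],u).
\]
Here $\bar v$ is the class of $v$ in $V^s/V^{s+}$, and the bracket takes values in $J^r/J^{r+}=\mfl$. Thus $A$ is a normal vector subgroup, and $v^{-1}\xi=(X,X([\bar v,-]))$. Since $V^{s+}$ maps into $H$, it remains to show that the pairing
\[
V^s/V^{s+}\times N\to k,\qquad(\bar v,u)\mapsto X([\bar v,u])
\]
is perfect. The space $N$ has the basis $E_a$, where $a$ runs over the affine roots with gradient in $\Phi_U$ and $a(\y)=r-s$. The vectors $E_{r-a}$ form a basis of $V^s/V^{s+}$. Two distinct such roots $a,b$ have distinct gradients, so $[E_{r-a},E_b]$ has nonzero weight and is killed by $X$. If $a$ has gradient $\alpha$, then $X([E_{r-a},E_a])=-X(h_\alpha)$, which is nonzero by $\geone$.
\end{proof}

\subsection{The equivalence}\label{subsec:main}

Under $\getwo$, the next statement is the full main theorem of \cite[Section 5.6]{BC}.

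\begin{theorem}\label{thm:main}
Let $X\in\mfl^*$ be an $L_0$-fixed element satisfying $\geone$.
\begin{enumerate}[label=(\alph*)]
\item $\pInd_!$ and $\pInd_*$ restrict to isomorphic $t$-exact functors
\[
\pInd\from D^\psi_{L_r}(L_r)\to D^\psi_{G_r}(G_r).
\]
\end{enumerate}
If $X$ also satisfies $\getwo$, then:
\begin{enumerate}[label=(\alph*),start=2]
\item $\pInd$ is an equivalence, and it is monoidal for both $\star_!$ and $\star_*$.
\item On $D^\psi_{G_r}(G_r)$, both $e_X\star_!\pRes_!$ and $e_X^*\star_*\pRes_*$ are inverse to $\pInd$. In particular, they are isomorphic, $t$-exact, and monoidal for both products.
\item $\pInd$ takes simple perverse sheaves on $L_r$ lying in $D^\psi_{L_r}(L_r)$ to simple perverse sheaves on $G_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $0<s<r$, apply Proposition \ref{prop:clifford} to the groups of Lemma \ref{lem:inner}, with $Z=\{\xi\}$. As a subset of $(A/N)^*=\mfl^*$ this is $\{X\}$. The map $\nu$ is an isomorphism onto the preimage of $X$ in $A^*$. In view of Corollary \ref{cor:idempotent}(d), the $!$- and $*$-inductions are isomorphic $t$-exact monoidal equivalences
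\begin{equation}\label{eq:inner}
D^X_{K_{s+}}(K_{s+})\to D^X_{K_s}(K_s).
\end{equation}

Next apply Proposition \ref{prop:clifford} to $\mfu\subset\mfg\subset J^0\subset G_r$, with $Z=Z_X$. Here $G_r/J^0=G_0/P_0$ has dimension $\dim\mfu$, the map $\nu$ is that of Lemma \ref{lem:outer}, and $Z_X$ is the preimage of $X$ in $(\mfg/\mfu)^*$. Using Corollary \ref{cor:idempotent}(d) again, the $!$- and $*$-inductions are isomorphic $t$-exact functors
\begin{equation}\label{eq:outer}
D^X_{K_{0+}}(K_{0+})\to D^\Omega_{G_r}(G_r),
\end{equation}
and they are monoidal equivalences if $\getwo$ holds.

By \eqref{eq:pInd is Ind}, \eqref{eq:chain} and Lemma \ref{lem:transitive}, both $\pInd_!$ and $\pInd_*$ are given on $D^\psi_{L_r}(L_r)$ by the functors \eqref{eq:inner} for $s=s_{l-1},\dots,s_1$, followed by \eqref{eq:outer}. This proves (a), and (b) for $\star_!$. For $\star_*$, apply this result to $-X$ and use $\pInd_*\cong\DD\pInd_!\DD$.

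By Section \ref{subsec:pInd} and Corollary \ref{cor:idempotent}(a),(b), the functor $e_X\star_!\pRes_!$ is left adjoint to $\pInd$, and $e_X^*\star_*\pRes_*$ is right adjoint to it. Either adjoint of an equivalence is its inverse, which gives (c). Part (d) follows from (a), (b) and Corollary \ref{cor:idempotent}(c).
\end{proof}

\section{Intermediate extension}

We end with the proof of Theorem \ref{thm:intro IC}. Take $L=T$, so that $P=B$ is a Borel subgroup. Let $T_0'\subset T_0$ be the open subset on which no root of $\Phi$ takes the value $1$. For a group mapping to $T_0$, a prime denotes the preimage of $T_0'$. Let $G_r'\subset G_r$ be the dense open subset of elements whose image in $G_0$ is conjugate to an element of $T_0'$, and let $j\from G_r'\hookrightarrow G_r$ be the inclusion.

\begin{theorem}\label{thm:IC}
Let $X\in\mft^*$ satisfy $\geone$, and let $\cE$ be a rank one multiplicative local system on $T_r$ with $\cE|_\mft\cong X^*\cL$. Put $\cK=\pInd_!(\cE[\dim T_r])$. Then $j^*\cK[-\dim G_r]$ is a local system, and $\cK\cong j_{!*}j^*\cK$.
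\end{theorem}

\begin{proof}
Since $m^*\cE\cong(-X)^*\cL\boxtimes\cE$, the sheaf $\cE$ lies in $D^\psi_{T_r}(T_r)$. So $\cK$ is perverse by Theorem \ref{thm:main}(a).

We first show that $j^*\cK$ is lisse. In Lemma \ref{lem:inner}, an element $g\in K$ acts on $K/H=\{X\}\times N^*$ by an affine map, whose linear part is the action on $N^*$ of the image of $g$ in $T_0$. For $g\in K'$ this linear part does not have the eigenvalue $1$, so $g$ has a unique fixed point, which depends algebraically on $g$. Hence \eqref{eq:tilde K} is an isomorphism over $K'$, and the step \eqref{eq:inner} preserves the property of being lisse over $T_0'$. For the step \eqref{eq:outer}, the map \eqref{eq:tilde K} is pulled back from the Grothendieck--Springer map of $G_0$. Over $G_r'$ it is therefore a finite \'etale cover, with source $G_r\times^{J^0}(J^0)'$. So $j^*\cK$ is lisse. Being perverse, it is a local system shifted by $\dim G_r$.

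Next let $M\subset\cK$ be a perverse subsheaf with $j^*M=0$. It is equivariant because $G_r$ is connected. The functor $R=e_X\star_!\pRes_!\from D_{G_r}(G_r)\to D^\psi_{T_r}(T_r)$ is left adjoint to the $t$-exact functor $\pInd$, so it is right $t$-exact. Thus
\[
\Hom(M,\cK)=\Hom({}^p\!H^0R(M),\cE[\dim T_r]).
\]
Since $\mft T_r'U_r\subset G_r'$, the complex $R(M)$ vanishes on $T_r'$. But $\cE[\dim T_r]$ is a simple perverse sheaf with full support, so the right side is zero. Hence $M=0$.

By Theorem \ref{thm:main}(a) for $-X$, we have $\DD\cK\cong\pInd_!(\cE^{-1}[\dim T_r])$. The same argument applied to $\DD\cK$ shows that $\cK$ has no nonzero perverse quotient vanishing on $G_r'$. These two properties characterize the intermediate extension.
\end{proof}

It follows that $\cK$ is the intermediate extension of its restriction to any dense open subset of $G_r$, such as the very regular locus used in \cite[Section 7]{BC}. If $\getwo$ holds as well, then $\cK$ is simple by Theorem \ref{thm:main}(d).

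\end{document}
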